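\documentclass[a4paper,10pt]{scrartcl}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\spp}{\mathsf{p}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{q}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{An isoperimetric criterion for space-time domination by the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg and Bethuelsen showed that, on a homogeneous tree and for $\lambda>\lambda_c(\bZ)$, the upper stationary contact process dominates independent spin flips on a certain set of vertices of positive density.

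We determine all sets $\Delta$ on which such a domination holds, and the order of the best flip rate. That rate is comparable to $\inf|\partial W|/|W\cap\Delta|$, where $W$ runs over the finite vertex sets that meet $\Delta$. We prove this for every infinite connected graph of bounded degree when $\lambda>\lambda_c(\bZ)$, and throughout the supercritical phase for $\bZ^d$ and for every nonamenable quasi-transitive graph, unimodular or not.

In particular, a supercritical contact process on a quasi-transitive graph dominates independent spin flips on the whole graph if and only if the graph is nonamenable. On $\bZ^d$ it does so on $\Delta$ if and only if $\Delta$ has $O(\ell^{d-1})$ points in every cube of side $\ell$.
\end{abstract}

\section{Introduction and main results}

\subsection{Background and outline of this paper}

Throughout, $G=(V,E)$ is an infinite connected graph with degrees at most $D$. In the contact process on $G$ with parameter $\lambda>0$, an infected vertex (state $1$) becomes healthy (state $0$) at rate $1$ and infects each neighbour at rate $\lambda$. We write $(\eta_t)$ for the \emph{upper stationary} process, whose law at each time is the largest invariant measure $\bar\nu_\lambda$. This measure is non-trivial for $\lambda$ above a critical value $\lambda_c(G)$. See \cite{Li} for background.
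\medskip

Liggett and Steif \cite{LS} proved that $\bar\nu_\lambda$ dominates a non-trivial product measure on $\bZ^d$ for all $\lambda>\lambda_c(\bZ^d)$, and on the tree $T_d$ of degree $d+1$ for large $\lambda$. Van den Berg and Bethuelsen \cite{BB} asked for the same comparison between whole trajectories, with independent two-state Markov chains in place of the product measure. Their main result \cite[Theorem 1.2]{BB} is that on $T_d$, for $d\ge2$ and $\lambda>\lambda_c(\bZ)$, this holds on a particular set of vertices of positive density. They showed that it fails on every set of positive density if $G$ has subexponential growth. On $\bZ^d$ they obtained it for single vertices, and for slabs observed at discrete times. Bethuelsen \cite{Be} used these methods to prove mixing properties on general graphs.
\medskip

Three questions in \cite{BB} concern the scope of that theorem. Does it hold for all $\lambda>\lambda_c(T_d)$? Does it hold on the whole tree? On which subsets of $\bZ^d$ does such a domination hold? These are Questions 1, 2 and 5 there. We answer all three by a single criterion, which applies well beyond trees and lattices.

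\subsubsection*{Outline of this paper}
Subsection \ref{sec def} contains definitions and Subsection \ref{sec results} the results. Section \ref{sec prel} collects the tools, Section \ref{sec proofs} gives the proofs, and Section \ref{sec open} describes what remains open.

\subsection{Domination, void probabilities and isoperimetry}\label{sec def}

The \emph{independent spin-flip process} $(\xi_t)$ with parameter $\alpha$ has independent stationary coordinates, each jumping from $0$ to $1$ at rate $\alpha$ and from $1$ to $0$ at rate $1$. For nonempty $\Delta\subset V$, let $\alpha_\lambda(\Delta)$ be the supremum of those $\alpha\ge0$ for which there is a coupling such that, almost surely,
\[
\eta_t(x)\ge\xi_t(x)\quad\text{for all }(x,t)\in\Delta\times[0,\infty).
\]

Let $\partial W$ be the set of edges with exactly one endpoint in $W$. With $A$ and $W$ denoting finite subsets of $V$, define
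\[
h(\Delta):=\inf_{W:\,W\cap\Delta\neq\emptyset}\frac{|\partial W|}{|W\cap\Delta|},\qquad
\Phi(A):=\min_{W\supset A}|\partial W|.
\]
The graph is \emph{nonamenable} if $h(V)>0$, and \emph{quasi-transitive} if its automorphism group has finitely many orbits on $V$.
\medskip

The link between $\alpha_\lambda$ and $h$ is made by void probabilities. For finite $K\subset V\times\bZ$ put
\[
F_\lambda(K):=-\log\bP\big(\eta_k(x)=0\text{ for all }(x,k)\in K\big),
\]
and, with $A$ finite and nonempty,
\[
\gamma_\lambda(A):=\liminf_{n\to\infty}\frac{F_\lambda(A\times\{1,\dots,n\})}{n},\qquad
\beta_\lambda(\Delta):=\inf_{A\subset\Delta}\frac{\gamma_\lambda(A)}{|A|}.
\]

\subsection{Main results}\label{sec results}

\begin{thm}\label{thm main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $G$ is arbitrary and $\lambda>\lambda_c(\bZ)$;
\item[(b)] $G$ is quasi-transitive and nonamenable, and $\lambda>\lambda_c(G)$;
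\item[(c)] $G=\bZ^d$, $d\ge1$, and $\lambda>\lambda_c(\bZ^d)$.
\end{enumerate}
Then there is $c=c(G,\lambda)>0$ such that, for every nonempty $\Delta\subset V$,
\[
c\,h(\Delta)\le\alpha_\lambda(\Delta)\le\lambda\,h(\Delta).
\]
In case (a), $c$ depends only on $\lambda$ and $D$. The upper bound holds for all $G$ and $\lambda$.
\end{thm}

Case (a) keeps the assumption on $\lambda$ made in \cite[Theorem 1.2]{BB}, but replaces the tree by any graph and the particular set by a necessary and sufficient condition. Taking $\Delta=V$ gives the following.

\begin{cor}\label{cor amen}
Let $G$ be quasi-transitive and $\lambda>\lambda_c(G)$, or let $G$ be arbitrary and $\lambda>\lambda_c(\bZ)$. Then $(\eta_t)$ dominates a non-trivial independent spin-flip process on $V\times[0,\infty)$ if and only if $G$ is nonamenable.
\end{cor}

For $G=T_d$ this answers Questions 1 and 2 of \cite{BB} simultaneously. The next corollary answers Question 5.

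\begin{cor}\label{cor Zd}
Let $G=\bZ^d$ and $\lambda>\lambda_c(\bZ^d)$. For nonempty $\Delta$, let $M(\Delta)\in[1,\infty]$ be the supremum of $|Q\cap\Delta|/\ell^{d-1}$ over all $\ell\ge1$ and all translates $Q$ of $\{1,\dots,\ell\}^d$. Then, with $c=c(d,\lambda)>0$,
\[
c/M(\Delta)\le\alpha_\lambda(\Delta)\le 2d\lambda/M(\Delta).
\]
\end{cor}

For example, domination holds in continuous time on all finite sets and on all slabs $\bZ^{d-1}\times\{1,\dots,m\}$; compare \cite[Theorems 1.4 and 1.5]{BB}.

\begin{rem}
The example $G=\bZ$ shows that the threshold in (a) cannot be lowered. Quasi-transitivity cannot be dropped from (b). Indeed, join $T_2$ to $T_d$ by one edge, with $d$ so large that $\lambda_c(T_d)<1/4$. The resulting graph is nonamenable and $\lambda=1/4$ is supercritical on it. But this value is subcritical on $T_2$, so $\inf_x\bP(\eta_0(x)=1)=0$.
\end{rem}

Theorem \ref{thm main} is a combination of two results. The first holds on every graph. It says that, up to an arbitrarily small change of $\lambda$, the only obstruction to domination is that some finite set stays healthy too easily.

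\begin{thm}\label{thm reduction}
For $0<\lambda'<\lambda$ there are $c,C\in(0,\infty)$, depending only on $\lambda,\lambda'$ and $D$, such that for every nonempty $\Delta\subset V$,
\[
c\,\beta_{\lambda'}(\Delta)\le\alpha_\lambda(\Delta)\le C\,\beta_\lambda(\Delta).
\]
\end{thm}

The difficulty is that $\eta$ and $\xi$ have the same recovery rate. Long infected periods are therefore exponentially rare at the same rate in both processes, and no loss per unit of time is affordable. We place recoveries of $\eta$ inside the short healthy periods of $\xi$, and let neighbouring vertices reinfect each other.

\begin{thm}\label{thm void}
In each of the cases (a), (b) and (c) there is $c>0$ such that $\gamma_\lambda(A)\ge c\,\Phi(A)$ for every finite nonempty $A\subset V$. In case (a), $c$ depends only on $\lambda$ and $D$.
\end{thm}

For undirected percolation, bounds of this type are due to Hermon and Hutchcroft \cite{HH} on nonamenable transitive graphs, and to Diskin, Easo, Ramanan Radhakrishnan, Sudakov and Tassion \cite{DERST} on all transitive graphs. We do not use them. Case (a) uses embedded half-lines, as in \cite{BB,Be}, and case (c) a block construction. Case (b) rests on a growth estimate that is uniform over initial sets. For a single initial site on a nonamenable group, exponential growth was proved by Swart \cite{Sw09}. Our treatment of nonunimodular graphs borrows from Hutchcroft's work on percolation \cite{Hu} the tilting by the square root of the modular function and the splitting of paths at extreme heights.

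\section{Preliminaries}\label{sec prel}

The letters $c$ and $C$ denote positive finite constants that may change from line to line. We identify a configuration with its set of infected vertices.

\subsection{The contact process}\label{sec cp}

The graphical representation with \emph{rates} $(\kappa,\delta)$ consists of independent Poisson processes of arrows, of rate $\kappa$ on each directed edge, and of crosses, of rate $\delta$ at each vertex. Unless stated otherwise, the rates are $(\lambda,1)$. A \emph{path} moves forward in time, avoids crosses and may follow arrows. We write $\eta^A_t$ for the set of $y$ such that a path leads from $A\times\{0\}$ to $(y,t)$. The set $\eta_t$ consists of those $y$ for which paths to $(y,t)$ start at arbitrarily early times.

We use two standard facts \cite{Li}. The first is self-duality: $\bP(\eta_t^A\cap B\ne\emptyset)=\bP(\eta^B_t\cap A\ne\emptyset)$, also on any subgraph. The second is that $|\eta^x_t|\to\infty$ almost surely on the event of survival.
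\medskip

The next lemma turns a first moment into a probability. The exponential change of function in its proof is taken from Sturm and Swart \cite{SS,Sw18}.

\begin{lem}\label{lem SS}
Let $\lambda=e^{2\epsilon}\lambda'$ with $\epsilon>0$, and let $\emptyset\neq U\subset\Lambda\subset V$ with $\Lambda$ finite. For the process restricted to $\Lambda$, put $Z^A:=\int_0^\infty|\eta^A_t\cap U|\,dt$, $g(A):=\bE_{\lambda'}Z^A$ and $g^*:=\max_{x\in\Lambda}g(\{x\})$. Then
\[
\bE_\lambda\exp\big(-\epsilon e^{\epsilon}Z^{\{x\}}/g^*\big)\le\exp\big(-\epsilon g(\{x\})/g^*\big),\qquad x\in\Lambda.
\]
\end{lem}

\begin{proof}
Let $g^+(A)$ be the sum of $g(A\cup\{y\})-g(A)$ over the directed edges $(x,y)$ of $\Lambda$ with $x\in A$. Let $g^-(A)$ be the sum of $g(A)-g(A\setminus\{x\})$ over $x\in A$. All these increments lie in $[0,g^*]$, by additivity, and the Markov property gives $g^-(A)=\lambda'g^+(A)+|A\cap U|$.

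Put $s=\epsilon/g^*$. With infection rate $\lambda$, and in state $A$, the drift of
\[
\exp\Big(-sg(\eta^x_t)-se^\epsilon\int_0^t|\eta^x_u\cap U|\,du\Big),
\]
divided by its current value, is at most $s\big(-\lambda e^{-\epsilon}g^+(A)+e^\epsilon g^-(A)-e^\epsilon|A\cap U|\big)=0$. So this is a bounded supermartingale. Let $t\to\infty$; the process on $\Lambda$ dies out.
\end{proof}

\subsection{Downward FKG and void probabilities}

For a measure $\mu$ on $\{0,1\}^I$, let $0_K$ be the event that all coordinates in $K$ vanish. The measure is \emph{downward FKG} if $\mu(\cdot\mid0_K)$ is positively associated for every finite $K$. The law of $(\eta_k(x))_{(x,k)\in V\times\bZ}$ has this property, by \cite{BHK} and \cite[Lemma 2.1]{BB}.

The next lemma is due to Liggett and Steif \cite{LS} for translation invariant measures on $\{0,1\}^{\bZ^d}$. We need it without invariance.

\begin{lem}\label{lem criterion}
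Let $I$ be countable and $\mu$ downward FKG, with $0<\mu(0_K)\le e^{-\beta|K|}$ for all finite $K\subset I$. Then $\mu$ dominates the product measure of density $1-e^{-\beta}$.
\end{lem}

\begin{proof}
By compactness we may take $I$ finite. We only use the following consequence of the downward FKG property, which passes to marginals:
\begin{equation}\label{eq M}
\mu(\cdot\mid0_K)\text{ is stochastically decreasing in }K.
\end{equation}
A \emph{tilt} of $\mu$ at $x$ is a probability measure $\mu'(\omega)=z^{-1}(1-s\omega(x))\mu(\omega)$ with $s\in[0,1]$. Its \emph{cost} is $-\log z$. The measure $\mu'(\cdot\mid0_K)$ is a mixture of $\mu(\cdot\mid0_K)$ and the smaller measure $\mu(\cdot\mid0_{K\cup\{x\}})$. The weight of the latter increases with $\mu(0_{\{x\}}\mid0_K)$, hence with $K$. So $\mu'$ satisfies \eqref{eq M} and is dominated by $\mu$.

Moreover $\mu=z\mu'+(1-z)\mu(\cdot\mid\omega(x)=1)$, and the last measure dominates $\mu$. Hence $\mu$ dominates the law obtained from $\mu'$ by setting coordinate $x$ to $1$ independently with probability $1-z$. If a finite sequence of successive tilts has total cost $a_x$ at each $x$, it follows that $\mu$ dominates the product measure with densities $1-e^{-a_x}$.

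We show by induction on $|I|$ that such a sequence exists whenever $a_x\ge0$ and
\begin{equation}\label{eq slack}
-\log\mu(0_K)\ge\sum_{y\in K}a_y\quad\text{for all }K\subset I.
\end{equation}
Fix $x$, tilt at $x$, and subtract the cost from $a_x$. For $K\ni x$ both sides of \eqref{eq slack} drop by the same amount. Take the largest $s$ for which \eqref{eq slack} and $a_x\ge0$ remain true, and again call the results $\mu$ and $a$. The cost for $s=1$ is at least the original $a_x$. So, by continuity, either $a_x=0$, or \eqref{eq slack} is an equality for some nonempty $K\not\ni x$.

In the first case, apply the induction hypothesis on $I\setminus\{x\}$. In the second, apply it on $K$. The resulting tilts multiply the probability of $0_K$ by $\exp(\sum_{y\in K}a_y)$, and so turn $\mu$ into $\mu(\cdot\mid0_K)$. By the equality for $K$, this measure satisfies \eqref{eq slack} on $I\setminus K$, where we apply the induction hypothesis once more.
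\end{proof}

\begin{lem}\label{lem iid}
The variables $\eta_k(x)$, $(x,k)\in\Delta\times\bZ$, dominate independent Bernoulli variables with parameter $1-e^{-\beta_\lambda(\Delta)}$.
\end{lem}

\begin{proof}
The function $F=F_\lambda$ is increasing and invariant under time shifts. By the downward FKG property, $F(K\cup K')+F(K\cap K')\le F(K)+F(K')$.

Let $K\subset\Delta\times\{1,\dots,L\}$ be finite, and let $A_j$ be the set of vertices that occur in $K$ at least $j$ times. Consider the shifts of $K$ by $0,\dots,n-1$. Replace two non-nested sets by their union and intersection until the sets form a chain; this terminates because the sum of the squared cardinalities increases. The sum of the values of $F$ does not increase, and each point stays covered the same number of times. The $j$-th largest set of the chain therefore contains $A_j\times\{L,\dots,n\}$, and
\[
nF(K)\ge\sum_jF(A_j\times\{L,\dots,n\}).
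\]
Dividing by $n$ and letting $n\to\infty$ gives $F(K)\ge\beta_\lambda(\Delta)\sum_j|A_j|=\beta_\lambda(\Delta)|K|$. Now apply Lemma \ref{lem criterion}.
\end{proof}

\subsection{Cells and blocks}

Take a maximal matching of $G$ and attach each unmatched vertex to one matched neighbour. This partitions $V$ into connected \emph{cells} $H$ with $2\le|H|\le2D$. The \emph{block} $(H,k)$ consists of the crosses in $H$ and the arrows starting in $H$ during $[k,k+1)$, shifted in time to $[0,1)$. Distinct blocks are independent. We write $P_{\kappa,\delta}$ for the law of a block, suppressing $H$. One block lies \emph{above} another if it is obtained from it by adding arrows and deleting crosses.

\begin{lem}\label{lem perturb}
Let $\kappa>\kappa'>0$ and $0<\delta<\delta'$. There is $\epsilon>0$ with the following property. Let $N\subset H$, and let $P^N$ be $P_{\kappa,\delta}$ with the crosses in $N$ deleted. If $Q$ is a probability measure with $|dQ/dP^N-1|\le\epsilon$, then a block with law $Q$ can be coupled to lie above one with law $P_{\kappa',\delta'}$.
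\end{lem}

\begin{proof}
Ignore the crosses in $N$. Let $P_u$, $u\in[0,1]$, have rates interpolating linearly from $(\kappa',\delta')$ to $(\kappa,\delta)$, and intensity measure $\sigma_u$. Let $B$ be an increasing event, and let $\nabla_z$ be the change in $1_B$ caused by adding the point $z$. The Margulis--Russo formula and the Poincar\'e inequality for Poisson processes \cite[Chapters 18 and 19]{LaP} give
\[
\frac{d}{du}P_u(B)\ge c\int E_u|\nabla_z|\,\sigma_u(dz)\ge c\,P_u(B)\big(1-P_u(B)\big),
\]
with $c=\min(1-\kappa'/\kappa,\,1-\delta/\delta')$. So the odds of $B$ under $P_1$ are at least $e^c$ times those under $P_0$. Passing from $P_1$ to $Q$ divides the odds by at most $(1+\epsilon)/(1-\epsilon)$. Thus $Q(B)\ge P_0(B)$ if $\epsilon$ is small, and Strassen's theorem applies.
\end{proof}

\begin{lem}\label{lem density}
Let $\kappa'<\kappa$ and $j\ge1$. Take a block with law $P_{\kappa',\delta'}$ and weight it by $(n+1)^j$, where $n$ is its number of arrows. Delete its crosses. Add at most $j$ arrows and at most $j$ crosses, on prescribed edges and vertices, at independent uniform times. The resulting measure is at most $CP_{\kappa,\delta}$, where $C$ depends only on the rates, $j$ and $D$.
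\end{lem}

\begin{proof}
In a block with $n'$ arrows there are at most $(n'+1)^j$ ways to designate the added arrows. The density with respect to $P_{\kappa,\delta}$ is therefore at most $C(n'+1)^{2j}(\kappa'/\kappa)^{n'}$, which is bounded.
\end{proof}

\subsection{A chain that dominates one spin}\label{sec chain}

Let $\cJ$ be the set of dyadic intervals $[i2^{-j},(i+1)2^{-j})\subset[0,1)$, $j\ge0$. Note that $\sum_{J\in\cJ}|J|^2=2$. Fix $\delta,q\in(0,1)$ and put $p:=e^{-\delta}$.

For $0<a<(1-p)/2$, the \emph{$a$-chain} is the Markov chain $(Y_k)_{k\ge-1}$ on $\{\su,\spp\}\cup\cJ$ with $Y_{-1}=\su$ and the following transitions. From any state it moves to $J\in\cJ$ with probability $a|J|^2$. It moves to $\spp$ with probability $p$ from $\spp$, with probability $qp$ from a state in $\cJ$, and never from $\su$. Otherwise it moves to $\su$.

The \emph{trace} of $Y$ is the function on $[0,\infty)$ which, on $[k,k+1)$, equals $0$ if $Y_k=\su$, equals $1$ if $Y_k=\spp$, and equals the indicator of the complement of $k+J$ if $Y_k=J$.

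\begin{lem}\label{lem chain}
There are $a_0=a_0(\delta)>0$ and $c=c(\delta,q)>0$ such that the following holds for $a\le a_0$. The trace of the $a$-chain dominates the two-state process $\xi$ that equals $0$ up to time $1$, and then jumps up at rate $\alpha=ca$ and down at rate $\delta$.
\end{lem}

\begin{proof}
We encode $\xi$ by a sequence of letters whose trace lies above $\xi$, and then find this sequence inside $Y$.
\medskip

\emph{The code.} Call an integer $k\ge1$ a renewal time if $\xi=0$ on $[k-2,k]$. Let $k<k'$ be consecutive renewal times. If $k'=k+1$, write $\su$ at position $k-1$.

Otherwise put $\ell=k'-k-2\ge1$. Between $k$ and $k'$, $\xi$ equals $1$ on intervals $[s_1,t_1),\dots,[s_n,t_n)$, where $s_1\in[k,k+1]$, $t_n\in[k'-3,k'-2]$, and each gap $(t_i,s_{i+1})$ has length at most $3$. By a fixed rule, assign to each gap a subinterval $j+J$, with $j\in\bZ$ and $J\in\cJ$, of at least a quarter of its length. Write $[0,1)$ at position $k-1$. At each position $j\in\{k,\dots,k'-3\}$, write the $J$ of the first gap assigned to $j$, or $\spp$ if there is none. This defines a word $w$ of length $\ell+1$. Finally write $\su$ at position $k'-2$.

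The trace of the code lies above $\xi$. By the strong Markov property, the code is a concatenation of i.i.d.\ pieces, each of the form $\su$ or $w\su$. Let $\mu(w)$ be the probability of $w\su$.
\medskip

\emph{Comparison of weights.} Put $\alpha_1=e^3\alpha$. Since $\sum_i(t_i-s_i)\ge\ell-3n$, the density of $(s_1,t_1,\dots,s_n,t_n)$ is at most $\alpha_1^np^\ell$. Given $w$, each of $s_1$ and $t_n$ ranges over a unit interval. The gaps that are assigned a given $j+J$ form a subset of the plane of area at most $16|J|^2$, so those assigned to a given $j$ form a set of area at most $32$. Gaps that are not recorded in $w$ are assigned to positions carrying a letter from $\cJ$. Summing over their number at each such position gives
\[
\mu(w)\le\alpha_1p^\ell\prod_J16\,\alpha_1e^{32\alpha_1}|J|^2,
\]
where the product is over the letters of $w$ in $\cJ$ other than the first. The probability that $Y$, started from $\su$, next reads $w\su$ is
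\[
\pi(w)\ge(1-p-2a)\,qa\,p^\ell\prod_Jqa|J|^2.
\]
For small $a_0$ and $c$ we thus have $\mu(w)\le\pi(w)/2$ for all $w$. In particular $\bar\mu:=\sum_w\mu(w)\le a$.
\medskip

\emph{Selection.} Scan the positions $k=0,1,\dots$ of $Y$ until a word is selected, as follows. Let $r_k$ be the conditional probability that $Y_{k-1}=\su$, given that nothing was selected at positions before $k$. If $Y_{k-1}=\su$ and $Y$ reads $w\su$ from position $k$, select this word with probability $\mu(w)/(r_k\pi(w))$. This is possible if $r_k\ge1/2$, and then the conditional probability of selecting $w$ at $k$ is exactly $\mu(w)$.

We check $r_k\ge1/2$ by induction. For $i\le k$, nothing is selected before $i$ with probability $(1-\bar\mu)^i$. If $Y_{k-1}\ne\su$, a run of $j\ge1$ letters other than $\su$ starts at some position $k-j$, just after a $\su$. Hence
\[
1-r_k\le\sum_{j\ge1}(1-\bar\mu)^{-j}\,2a\,(p+2a)^{j-1}\le\tfrac12
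\]
if $a_0$ is small.

After a selected word and its final $\su$, start afresh. Replacing all unselected letters by $\su$ lowers the trace of $Y$, and produces a sequence with the law of the code. It remains to sample $\xi$ given its code.
\end{proof}

\section{Proofs}\label{sec proofs}

\subsection{Proof of the upper bounds}\label{sec upper}

We follow the argument of \cite[Proposition 1.1]{BB}, which goes back to \cite{LS}. Suppose that $\eta$ dominates the spin-flip process with parameter $\alpha$ on $\Delta$. A finite set $W$ stays healthy if it is healthy initially and no arrow enters it. Therefore
\[
\bP(\eta_0\cap W=\emptyset)\,e^{-\lambda|\partial W|t}\le e^{-\alpha|W\cap\Delta|t},\qquad t>0.
\]
The first factor is positive, so $\alpha\le\lambda h(\Delta)\le\lambda D$. Also $\bP(\xi_1(x)=1\mid\xi_0(x)=0)\ge\alpha e^{-\alpha-1}$, whence $\beta_\lambda(\Delta)\ge\alpha e^{-\lambda D-1}$. This proves the upper bounds in Theorems \ref{thm main} and \ref{thm reduction}.

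\subsection{Proof of Theorem \ref{thm reduction}}

It remains to prove the lower bound. Put $\rho:=1-e^{-\beta_{\lambda'}(\Delta)}$, which we may assume to be positive. Forbidding the arrows into one vertex shows that $\beta_{\lambda'}(\Delta)\le\lambda'D$. It therefore suffices to show that $\alpha_\lambda(\Delta)\ge c\rho$.

Fix $\delta\in(\lambda'/\lambda,1)$ and put $\kappa=\delta\lambda$ and $p=e^{-\delta}$. After a change of time scale, $\eta$ has rates $(\kappa,\delta)$ and $\xi$ jumps down at rate $\delta$. Choose $\kappa^-\in(\lambda',\kappa)$ and $\delta^-\in(\delta,1)$. Write $P=P_{\kappa,\delta}$ and $P^-=P_{\kappa^-,\delta^-}$. All constants below depend only on $\lambda,\lambda'$ and $D$.
\medskip

\emph{Step 1: fully infected cells.} We construct a graphical representation $\omega^-$ with rates $(\kappa^-,\delta^-)$ and upper stationary process $\eta^-$, together with i.i.d.\ Bernoulli variables $B_{x,k}$, $(x,k)\in\Delta\times\bZ$, of parameter $b\rho$, such that
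\begin{equation}\label{eq seeds}
B_{x,k}=1\quad\Longrightarrow\quad\text{the cell of $x$ is contained in }\eta^-_k.
\end{equation}
Here $b>0$ is a small constant.

Start from a representation $\omega'$ with rates $(\lambda',1)$. By Lemma \ref{lem iid}, its upper stationary process lies above i.i.d.\ Bernoulli$(\rho)$ variables $B'_{x,k}$ on $\Delta\times\bZ$. To \emph{boost} a block, delete its crosses, cut $[0,1)$ into $2D$ equal intervals, and in each of them add one arrow at a uniform time on each directed edge inside the cell. In a boosted block, any one infected vertex infects the whole cell by the end. By Lemma \ref{lem density}, the law $R$ of a boosted block satisfies $R\le CP^-$.

Take independent Bernoulli$(b)$ variables $B''_{x,k}$, $(x,k)\in V\times\bZ$. Boost the block $(H,k)$ of $\omega'$ if $B''_{x,k}=1$ for some $x\in H$, an event whose probability we call $b_H$. Otherwise replace it by a block above it with law $(P^--b_HR)/(1-b_H)$. For small $b$ this is possible by Lemma \ref{lem perturb}. The new blocks are independent with law $P^-$, and form $\omega^-$. Then \eqref{eq seeds} holds with $B_{x,k+1}=B'_{x,k}B''_{x,k}$.
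\medskip

\emph{Step 2: blocks with prescribed recoveries.} Let $S\subset H$, and let $J_x\in\cJ$ for $x\in S$. Given a block with law $P^-$ that has $n$ arrows, put $L=n+2|H|$. Go through $S$ in order of increasing $|J_x|$. Cut $J_x$ into $L$ equal intervals, and let $I_x$ be the first one that contains no arrow time of the block and misses the intervals chosen before. It exists because each earlier interval meets at most two of the $L$ candidates.

Now delete all crosses. For each $x\in S$, add a cross at $x$ at a uniform time in the first third of $I_x$. Also add an arrow to $x$, from a fixed neighbour in $H$, at a uniform time in the last third of $I_x$. We call this \emph{repairing} the block. The $I_x$ are disjoint, so if $H$ is fully infected at time $0$, then in the repaired block
\begin{equation}\label{eq repair}
x\in H\text{ is infected at time }t\in[0,1]\text{ unless }x\in S\text{ and }t\in I_x.
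\end{equation}
In particular, $H$ is fully infected at time $1$ and at the times of all the original arrows.

Let $R_{S,(J_x)}$ be the law of the repaired block. The two times added for $x$ have joint density at most $(3L/|J_x|)^2$. They lie in $J_x$ and differ by an amount between $|J_x|/(3L)$ and $|J_x|/L$. Given $L$ and these times, at most two intervals $J_x\in\cJ$ are therefore possible. Lemma \ref{lem density} now gives
\begin{equation}\label{eq bounded}
\sum_{(J_x)\in\cJ^S}\Big(\prod_{x\in S}|J_x|^2\Big)R_{S,(J_x)}\le CP.
\end{equation}

For small $a\ge0$, let $w_a$ be the product measure on $(\{0,1\}\cup\cJ)^H$ under which a coordinate equals $0$, $J$ or $1$ with probability $p$, $a|J|^2$ or $1-p-2a$ respectively. If $z$ has a coordinate in $\cJ$, put $Q^a_z=R_{S,(J_x)}$, where $S=\{x:z_x\ne0\}$, $J_x=z_x$ if $z_x\in\cJ$, and $J_x=[0,1)$ if $z_x=1$. For $z\in\{0,1\}^H$, let $E_z$ be the event that the vertices carrying crosses are exactly those with $z_x=1$, and define $Q^a_z$ by
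\[
w_a(z)\,Q^a_z=1_{E_z}\Big(P-\sum_{z'\notin\{0,1\}^H}w_a(z')\,Q^a_{z'}\Big).
\]
By \eqref{eq bounded}, the subtracted measure is at most $CaP$. Under $P$ each vertex is free of crosses with probability $p$, so $Q^a_z$ has total mass one. For small $a$ it is thus a probability measure, and its density with respect to $P(\cdot\mid E_z)$ is $1+O(a)$, uniformly. By construction,
\begin{equation}\label{eq mixture}
\sum_zw_a(z)\,Q^a_z=P.
\end{equation}

\emph{Step 3: construction of $\eta$.} Let $a,q>0$ be small constants. Let $(Y_{x,k})_k$, $x\in V$, be independent $a$-chains, independent of $(\omega^-,B)$. By adding arrows to $\omega^-$ and deleting crosses before time $0$, we obtain $\eta_0\supset\eta^-_0$ with law $\bar\nu_\lambda$, independent of $Y$ and of $\omega^-$ after time $0$.

We build the blocks that drive $\eta$, and variables $Z_{x,k}\in\{0,1\}\cup\cJ$, successively for $k=0,1,\dots$. At stage $k$ the set $\eta_k$ is known. Put $a_H=a$ if $H\subset\eta_k$, and $a_H=0$ otherwise. Call $x$ \emph{armed} if $Z_{x,j}\in\cJ$ and $Z_{x,j+1}=\dots=Z_{x,k-1}=0$ for some $j<k$. Put $\pi_x=qp$ if $x$ is armed, and $\pi_x=0$ otherwise. A vertex $x\in H$ is of one of three types.
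\begin{itemize}
\item It is \emph{special} if $H\subset\eta_k$ and $Y_{x,k}\in\cJ$. Then $Z_{x,k}=Y_{x,k}$.
\item It is \emph{protected} if it was special at some stage $j<k$ and $Y_{x,j+1}=\dots=Y_{x,k}=\spp$. Then $Z_{x,k}=0$. Protected vertices are armed.
\item Otherwise it is \emph{free}. Then, independently, $Z_{x,k}=0$ with probability $(p-\pi_x)/(1-2a_H-\pi_x)$, and $Z_{x,k}=1$ otherwise.
\end{itemize}
Given $z=(Z_{x,k})_{x\in H}$, the block $(H,k)$ is to have law $Q_z^{a_H}$.

We realise these choices using the block $(H,k)$ of $\omega^-$ and fresh randomness. If $H$ has a special vertex, draw $z$ and repair that block accordingly. If not, let $N$ be the set of protected vertices of $H$. Averaged over $z$, the required law has a density with respect to $P^N$ that tends to $1$ uniformly as $a,q\to0$. Fix $q$ and $a\le a_0(\delta)$ so small that Lemma \ref{lem perturb} applies. Then draw the block above that of $\omega^-$, and read off $z$ from its crosses.

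The blocks of $\omega^-$ at stage $k$ are independent of $Y$ and of the earlier stages. So, given $Y$ and the earlier stages, the pairs consisting of $z$ and the new block are independent over the cells and have the prescribed laws.
\medskip

\emph{Step 4: $\eta$ is the upper stationary contact process.} Let $\cG_k$ be generated by $\eta_0$ and by the new blocks and variables $Z$ of the stages before $k$. The quantities $a_H$ and $\pi_x$ of stage $k$ are $\cG_k$-measurable. We claim that, given $\cG_k$, the vertices behave independently at stage $k$, and that $x\in H$ is protected with probability $\pi_x$ and special with value $J$ with probability $a_H|J|^2$. This is clear for $k=0$.

Assume the claim for $k$. Then $(Z_{x,k})_{x\in H}$ has conditional law $w_{a_H}$. By \eqref{eq mixture}, the blocks of stage $k$ are conditionally independent with law $P$. Given $\cG_k$ and the $Z_{x,k}$, these blocks are independent of the types. Hence, given $\cG_{k+1}$, the events that $x$ was protected at stage $k$ are still independent. Their probability is $qp/p=q$ if $x$ was armed and $Z_{x,k}=0$, and $0$ otherwise.

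The next steps of the chains use fresh randomness, and lead to $J$ with probability $a|J|^2$ from every state. A vertex that was protected at stage $k$ is protected at stage $k+1$ with probability $p$. For one that was special the probability is $qp$, and for one that was free it is $0$. So, given $\cG_{k+1}$, each armed vertex is protected with probability $qp$, and the claim holds for $k+1$.

Thus the new blocks are independent with law $P$, and independent of $\eta_0$, as required.
\medskip

\emph{Step 5: conclusion.} We have $\eta_k\supset\eta^-_k$ for all $k\ge0$, by induction. Indeed, follow a path of $\omega^-$ from $\eta_k^-\times\{k\}$ to time $k+1$. All its arrows are present in the new blocks. At the end of each of its vertical segments, the vertex is infected in $\eta$. In a repaired block this follows from \eqref{eq repair}. In any other block it holds because the vertex is infected at the start of the segment and no cross has been added.

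Let $x\in\Delta$, and suppose that $Y_{x,k}=J\in\cJ$ and $B_{x,k}=1$. By \eqref{eq seeds}, $x$ is special. By \eqref{eq repair}, it is infected on $[k,k+1]\setminus(k+J)$. It then stays infected during the run of letters $\spp$ that follows, since protected vertices carry no crosses.

Let $\bar Y_x$ be obtained from $Y_x$ by keeping these letters $J$ and the runs of $\spp$ that follow them, and replacing all other letters by $\su$. Then $\eta(x)$ lies above the trace of $\bar Y_x$. Since $B$ and $Y$ are independent, the $\bar Y_x$, $x\in\Delta$, are independent $(ab\rho)$-chains. By Lemma \ref{lem chain}, $\eta$ dominates on $\Delta$ independent two-state processes that start from $0$ and have rates $c\rho$ and $\delta$.

Finally, shift time by $n$ and let $n\to\infty$. The law of $\eta$ is unchanged, and the two-state processes converge to their stationary versions. The couplings are tight and the order is closed in the product of the Skorokhod spaces, so any limit is a monotone coupling. Undoing the time change gives $\alpha_\lambda(\Delta)\ge c\rho$. \qed

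\subsection{Proof of Theorem \ref{thm void} in case (a)}\label{sec a}

Suppose that a finite vertex set $\Pi$ meets every infinite self-avoiding path, or \emph{ray}, from $A$. Let $W$ consist of $\Pi$ and the vertices that can be reached from $A$ without meeting $\Pi$. Then $W$ is finite, contains $A$, and satisfies $|\partial W|\le D|\Pi|$. By Menger's theorem and compactness, there are therefore at least $\Phi(A)/D$ vertex-disjoint rays starting in $A$.

The graphical representations on these rays give independent upper stationary contact processes on the half-line, all below $\eta$. For $\lambda>\lambda_c(\bZ)$ there is $c(\lambda)>0$ such that the endpoint of the half-line is healthy at times $1,\dots,n$ with probability at most $e^{-c(\lambda)n}$. This is \cite[Lemmas 2.5 and 3.1]{BB}, based on \cite{DG82,DG83}. Hence $\gamma_\lambda(A)\ge c(\lambda)\Phi(A)/D$. \qed

\subsection{Proof of Theorem \ref{thm void} in case (b)}

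\begin{prop}\label{prop growth}
If $G$ is quasi-transitive and nonamenable and $\lambda>\lambda_c(G)$, then
\begin{equation}\label{eq growth}
\sup_{t>0}\ \inf_{0<|A|<\infty}\frac{\bE_\lambda|\eta^A_t|}{|A|}=\infty.
\end{equation}
\end{prop}

\begin{proof}
Let $o_1,\dots,o_r$ represent the orbits of the automorphism group, and let $m(x)$ be the left Haar measure of the stabiliser of $x$. The ratio $m(y)/m(x)$ is invariant under automorphisms, and is at most $D$ for neighbours. The mass transport principle (\cite{BLPS}, \cite[Section 8.2]{LyP}) states that, for invariant $f:V^2\to[0,\infty]$,
\begin{equation}\label{eq MTP}
\sum_i\sum_yf(y,o_i)=\sum_i\sum_yf(o_i,y)\,\frac{m(y)}{m(o_i)}.
\end{equation}
The graph is \emph{unimodular} if $m$ is constant on orbits.

Let $O$ be the orbit of $o=o_1$, and let $A^{+n}$ be the set of vertices within distance $n$ of $A$. Fix $n_0$ with $O^{+n_0}=V$. By nonamenability,
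\begin{equation}\label{eq expand}
|O\cap A^{+n}|\ge c\,(1+h(V)/D)^{n-n_0}|A|,\qquad n\ge n_0.
\end{equation}
Let each $y\in O$ pick a vertex $z\in O$ with $\{z\}^{+n}\subset\eta^y_t$, if there is one, uniformly among those that maximise $m(z)$. Let $X_{n,t}$ be the value of $m(z)/m(o)$ picked by $o$, or $0$ if nothing is picked. By \eqref{eq MTP}, each $z\in O$ is picked by $\bE X_{n,t}$ vertices on average. If $y$ picks a vertex of $A^{+n}$, then $\eta^y_t$ meets $A$. So self-duality gives
\begin{equation}\label{eq star}
\bE|\eta^A_t|=\sum_y\bP(\eta^y_t\cap A\ne\emptyset)\ge|O\cap A^{+n}|\;\bE X_{n,t}.
\end{equation}

\emph{The unimodular case.} On survival $|\eta^o_t|\to\infty$. Infected vertices that are far apart have independent chances, bounded below, of filling a ball of radius $n$ centred in $O$ within unit time. So for every $n$, $\liminf_t\bE X_{n,t}$ is at least the survival probability. Now \eqref{eq growth} follows from \eqref{eq expand} and \eqref{eq star}.
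\medskip

\emph{The nonunimodular case.} Suppose that \eqref{eq growth} fails, and fix $\lambda'\in(\lambda_c(G),\lambda)$. We show in four steps that \eqref{eq growth} holds for $\lambda'$, which contradicts monotonicity.
\medskip

\emph{Step 1: large values of $m$ are rarely reached.} By \eqref{eq expand} and \eqref{eq star}, $\bE_\lambda X_{n_0,t}$ is bounded in $t$. An infected vertex fills a nearby ball of radius $n_0$ within unit time with probability bounded below. Hence
\begin{equation}\label{eq max}
\sup_t\,\bE_\lambda\max_{y\in\eta^o_t}m(y)<\infty,
\end{equation}
where $\max\emptyset=0$. Let $M_x(u)$ be the $\bP_\lambda$-probability that $\eta^x$ ever meets $\{m\ge u\,m(x)\}$. It depends on $x$ only through its orbit.

Suppose that $\min_xM_x(u)>1/u$ for some $u$. Then there are $t$ and $\pi>1/u$ such that, for every $x$, this happens by time $t$ with probability at least $\pi$. By the strong Markov property, $\eta^o$ meets $\{m\ge u^jm(o)\}$ by time $jt$ with probability at least $\pi^j$. The vertex reached stays infected until the next integer time with probability at least $e^{-1}$. So \eqref{eq max} gives $(\pi u)^j\le C(jt+1)$ for all $j$, which is false.

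Hence $\min_xM_x(u)\le1/u$ for all $u$. Every vertex is within bounded distance of every orbit, so $M_{x'}(u)\ge cM_x(Cu)$ for all $x,x'$. Therefore
\begin{equation}\label{eq climb}
M_x(u)\le C/u\quad\text{for all }x\in V,\ u>0.
\end{equation}
In particular, $m$ is almost surely bounded on the set of vertices ever infected. By nonunimodularity, every $y$ is within bounded distance of some $y'$ with $m(y')\ge2m(y)$. So, for $s>0$, each visit to $\{m\ge s\}$ gives a chance, bounded below, of exceeding any prescribed value of $m$. By L\'evy's zero-one law, the process eventually leaves $\{m\ge s\}$ for good. Thus
\[
\hat Z_x:=\int_0^\infty\big|\eta^x_t\cap\{m\ge m(x)/D^2\}\big|\,dt<\infty\qquad\bP_\lambda\text{-a.s.}
\]
The family $(\hat Z_x)_{x\in V}$ is tight, since there are finitely many orbits.
\medskip

\emph{Step 2: first moments below a level.} Let $s>0$. Apply Lemma \ref{lem SS} with a finite $\Lambda\subset\{m\le s\}$ and $U=\Lambda\cap\{m\ge s/D^2\}$, assumed nonempty. For $x\in\Lambda$ we have $Z^{\{x\}}\le\hat Z_x$. Taking $x$ with $g(\{x\})=g^*$ gives $\bE_\lambda\exp(-\epsilon e^\epsilon\hat Z_x/g^*)\le e^{-\epsilon}$. By tightness, $g^*$ is bounded uniformly in $s$ and $\Lambda$. For general $x\in\Lambda$, the lemma and \eqref{eq climb} give
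\[
1-e^{-\epsilon g(\{x\})/g^*}\le\bP_\lambda(Z^{\{x\}}>0)\le Cm(x)/s.
\]
Since $g(\{x\})\le g^*\le C$, it follows that $g(\{x\})\le Cm(x)/s$.

Define the invariant kernel
\[
f(x,w):=\int_0^\infty\bP_{\lambda'}\big(\text{a path inside }\{m\le Dm(w)\}\text{ leads from }(x,0)\text{ to }(w,t)\big)\,dt.
\]
It vanishes unless $m(w)\ge m(x)/D$. Letting $\Lambda$ increase to $\{m\le s\}$, we see that, for $s\ge m(x)$, the sum of $f(x,w)$ over all $w$ with $s/D^2<m(w)\le s/D$ is at most $Cm(x)/s$. Summing over $s=D^jm(x)$, $j\ge0$, gives the first of the bounds
\[
\sum_wf(x,w)\sqrt{m(w)}\le C\sqrt{m(x)},\qquad\sum_xf(x,w)\sqrt{m(x)}\le C\sqrt{m(w)}.
\]
The second follows from the first by applying \eqref{eq MTP} to $f(x,w)\sqrt{m(x)/m(w)}$. By Schur's test, $f$ is a bounded operator on $\ell^2(V)$.
\medskip

\emph{Step 3: the Green function.} Let $\Gamma(x,y):=\int_0^\infty\bP_{\lambda'}(y\in\eta^x_t)\,dt$. Cut a path from $x$ to $y$ when it first visits a vertex $w$ that maximises $m$ along it. Either $w=x$, or $w$ is entered by an arrow from a neighbour $w'$. In the second case the two pieces occupy disjoint time intervals, and the first stays in $\{m\le Dm(w')\}$. Applying self-duality to the piece after the cut, we get
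\[
\Gamma(x,y)\le f(y,x)+\lambda'\sum_{w'\sim w}f(x,w')f(y,w),
\]
where the sum is over ordered pairs of neighbours. So $\Gamma$ is bounded on $\ell^2(V)$.
\medskip

\emph{Step 4: few collisions.} The infection rate is now $\lambda'$. Until $\eta^x$ and $\eta^{x'}$ first intersect they evolve as independent copies, and they meet through an arrow from one into the other. An infected vertex stays infected for a time of mean one, so $\bP(w\in\eta_t^x)\le\Gamma(x,w)$ for all $t$. The probability that the two processes ever meet is therefore at most $2\lambda'\sum_{w\sim w'}\Gamma(x,w)\Gamma(x',w')$. By Step 3, the sum of these probabilities over distinct $x,x'\in A$ is at most $C_0|A|$, for a constant $C_0\ge1$.

Let $\theta>0$ be the minimum over $x$ of the probability that $\eta^x$ survives. Given $\ell$, choose $t$ with $\bP(|\eta^x_t|\ge\ell)\ge\theta/2$ for all $x$. Keep each vertex of $A$ independently with probability $\sigma=\theta/(4C_0)$. Count the kept $x$ with $|\eta_t^x|\ge\ell$ whose process meets that of no other kept vertex. This gives
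\[
\bE_{\lambda'}|\eta^A_t|\ge\ell\,\big(\sigma\theta/2-\sigma^2C_0\big)|A|=\ell\sigma\theta|A|/4 .
\]
As $\ell$ is arbitrary, \eqref{eq growth} holds for $\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm void} in case (b)]
Rounding $t$ up costs at most a factor $e$ in \eqref{eq growth}. So there is an integer $t$ with $\bE|\eta^A_t|\ge5|A|$ for all finite $A$. Choose $R$ with $\sum_{j>R}(\lambda Dt)^j/j!\le1$. Let $X_y$ indicate that $(y,t)$ is reached from $A\times\{0\}$ by a path with at most $R$ arrows. Counting the longer paths gives $\sum_y\bE X_y\ge4|A|$.

Partition $V$ into $\chi=\chi(R,D)$ classes, within each of which all distances exceed $2R+2$. Within a class the $X_y$ are independent. With $s=1/\chi$, H\"older's inequality yields
\begin{equation}\label{eq lyap}
\bE e^{-s|\eta^A_t|}\le\exp\Big(-s(1-e^{-1})\sum_y\bE X_y\Big)\le e^{-2s|A|}.
\end{equation}

Follow paths backwards from $A\times\{t,2t,\dots,nt\}$, in time steps of length $t$. This gives sets $\zeta_0=\emptyset,\zeta_1,\dots$, where $\zeta_{j+1}$ is obtained by running the contact process for time $t$, from $\zeta_j\cup A$ if $j<n$ and from $\zeta_j$ afterwards. Since $2|\zeta_j\cup A|\ge|\zeta_j|+|A|$, \eqref{eq lyap} gives $\bE e^{-s|\zeta_j|}\le e^{-sn|A|}$ for $j\ge n$. If $A$ is healthy at times $t,\dots,nt$, then $\zeta_j$ is eventually empty. Hence $\gamma_\lambda(A)\ge s|A|/t\ge s\Phi(A)/(Dt)$.
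\end{proof}

\subsection{Proof of Theorem \ref{thm void} in case (c)}

We use three known results.
\begin{enumerate}
\item[(i)] For $\lambda>\lambda_c(\bZ^d)$ there is $v>0$ such that, almost surely on survival of $\eta^o$, the sets $\eta^o_t$ and $\eta^{\bZ^d}_t$ agree on $[-vt,vt]^d$ for all large $t$. This is part of the shape theorem; see \cite{BG,DG82} and \cite{GM}.
\item[(ii)] A Bernoulli field with a dependency graph of bounded degree and marginals close enough to $1$ dominates an i.i.d.\ field of any prescribed density less than $1$ \cite{LSS}.
\item[(iii)] Supercritical oriented bond percolation in dimension $1+1$, started from a finite set $K$, dies out with probability at most $Ce^{-c|K|}$ \cite{Du}.
\end{enumerate}

Let $\Lambda_z=Lz+\{0,\dots,L-1\}^d$ for $z\in\bZ^d$, and let $T=\lceil4L/v\rceil$. A \emph{seed in} $\Lambda_z$ is a fully infected translate of $[-r,r]^d$ centred in $\Lambda_z$. There is $R=R(d,\lambda)$ such that, for every $\epsilon>0$, we can choose $r$ and $L$ with the following property. With probability at least $1-\epsilon$, a given seed in $\Lambda_z$ produces, after time $T$, a seed in each $\Lambda_{z'}$ with $\|z'-z\|_1\le1$, using only paths within distance $RL$ of $\Lambda_z$.

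Indeed, first choose $r$ so that a seed survives with probability greater than $1-\epsilon/2$, and then let $L\to\infty$. On survival, (i) lets us replace the process by $\eta_T^{\bZ^d}$ near these boxes. The latter dominates the ergodic measure $\bar\nu_\lambda$, and so has seeds in all of them with probability tending to $1$. Finally, with probability tending to $1$, no path from the seed has more than $C(d,\lambda)T$ arrows.
\medskip

Start the contact process from $\bZ^d$ at time $-j_0T$. The bounds below do not depend on $j_0$, so they pass to the upper stationary process. Call $(z,j)$ \emph{bad} if $j\ge-j_0$, there is a seed in $\Lambda_z$ at time $jT$, and the lexicographically first one fails to produce seeds as above. Otherwise call it \emph{good}. Given the past at time $jT$, these events have a range of dependence in $z$ that is bounded independently of $\epsilon$. By (ii), applied at each $j$, the good sites dominate an i.i.d.\ field whose density tends to $1$ as $\epsilon\to0$.

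Let $A'=\{z:\Lambda_z\cap A\ne\emptyset\}$. Then $\Phi(A)\le L^{d-1}\Phi(A')$. As in Subsection \ref{sec a}, there are $k\ge\Phi(A)/(2dL^{d-1})$ disjoint rays starting in $A'$. For each ray $(z_i)_{i\ge0}$, draw bonds from $(i,j)$ to $(i+1,j-s)$ for $s=1,2$. Call such a bond \emph{open} if $(z_{i+1},j-s)$ and $(z_{i+1},j-1)$ are good. This is oriented percolation, with $i$ in the role of time. If an infinite open path starts from $(0,j)$, with $j\ge1$, then $\Lambda_{z_0}$ has a seed at time $jT$. Using (ii) again, fix $\epsilon$ so small that the bonds of the $k$ rays dominate $k$ independent supercritical percolations.

Let $N_j$ be the number of rays whose first box has a seed at time $jT$. Within that box, the seed infects a vertex of $A$ at time $jT+1$ with probability at least some $\pi=\pi(L)\in(0,1)$, independently for distinct boxes. Let $E_n$ be the event that $A$ is healthy at times $1,\dots,nT+1$. Successive conditioning gives
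\[
\bE\big[1_{E_n}(1-\pi)^{-(N_1+\dots+N_n)}\big]\le1 .
\]
On each ray, apply (iii) to an independent random subset of $\{0\}\times\{1,\dots,n\}$ that contains each point independently with probability $\pi$. This gives $\bE(1-\pi)^{N_1+\dots+N_n}\le(Ce^{-cn})^k$. By the Cauchy--Schwarz inequality, $\bP(E_n)^2\le(Ce^{-cn})^k$. Hence $\gamma_\lambda(A)\ge ck/(2T)$, as required. \qed

\subsection{Proofs of Theorem \ref{thm main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm main} and Corollary \ref{cor amen}]
The upper bound was proved in Subsection \ref{sec upper}. For the lower bound, choose $\lambda'<\lambda$ satisfying the same assumption (a), (b) or (c). For finite $A\subset\Delta$ we have $\Phi(A)\ge h(\Delta)|A|$. So Theorem \ref{thm void} gives $\beta_{\lambda'}(\Delta)\ge ch(\Delta)$, and Theorem \ref{thm reduction} completes the proof. For the corollary, take $\Delta=V$. Use the lower bound if $G$ is nonamenable, and the upper bound otherwise.
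\end{proof}

\begin{proof}[Proof of Corollary \ref{cor Zd}]
Taking $W$ to be a cube shows that $h(\Delta)\le2d/M(\Delta)$. The converse is a discrete form of Gustin's boxing inequality \cite{Gu}, which we recall.

Let $W$ be finite. For $x\in W$, let $Q_x$ be the smallest dyadic cube containing $x$ in which $W$ has density less than $1/2$. That density is at least $2^{-d-1}$. The maximal cubes among the $Q_x$ are disjoint and cover $W$. In one such cube $Q$, of side $\ell$, join each point of $Q\cap W$ to each point of $Q\setminus W$ by the path that corrects the coordinates in order. There are at least $2^{-d-2}\ell^{2d}$ such paths, each uses an edge of $\partial W$, and no edge is used more than $\ell^{d+1}$ times. So $Q$ contains at least $2^{-d-2}\ell^{d-1}$ edges of $\partial W$.

Summing over $Q$ gives $|W\cap\Delta|\le2^{d+2}M(\Delta)|\partial W|$. Now apply Theorem \ref{thm main}.
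\end{proof}

\section{Open questions}\label{sec open}

Corollary \ref{cor amen} settles the case $\Delta=V$ on every quasi-transitive graph. For general $\Delta$, we have not been able to treat amenable quasi-transitive graphs other than $\bZ^d$ when $\lambda_c(G)<\lambda\le\lambda_c(\bZ)$.

\begin{q}
Does Theorem \ref{thm main} hold for every quasi-transitive graph and every $\lambda>\lambda_c(G)$?
\end{q}

By Theorem \ref{thm reduction}, it would suffice to extend Theorem \ref{thm void}. That would be an oriented counterpart of the theorem of \cite{DERST}.
\medskip

Our constants deteriorate as $\lambda'$ approaches $\lambda$, which leads to the following.

\begin{q}
Does Theorem \ref{thm reduction} hold with $\lambda'=\lambda$? On $T_d$, is $\alpha_\lambda(V)$ of order $\lambda-\lambda_c(T_d)$ near the critical point?
\end{q}

\end{document}
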